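# Partition-theoretic density formulas in sectors: an exact criterion and a rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marashdeh characterized the bounded sequences whose Ono–Schneider–Wagner partition series has a radial limit at $q=1$. We give a necessary and sufficient condition for convergence in an arbitrary open sector, for all sequences of polynomial growth, and we find the exact exponential growth rate on every non-radial ray. In particular, the series of every set that is not eventually periodic is exponentially unbounded on every non-radial ray. We also replace boundedness in the radial theorem by a necessary and sufficient Tauberian condition, and extend that theorem to a cusp of sharp width.

## 1. Introduction

For $q=e^{-\tau}$ with $\Re\tau>0$, put $\omega_n=q^n(q^{n+1};q)_\infty$ and
$$A(\tau)=A_f(\tau)=\sum_{n\ge1}f(n)\omega_n=-\sum_\lambda(-1)^{\#\lambda}f(\operatorname{sm}\lambda)\,q^{|\lambda|}.$$
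Here $\lambda$ runs over the nonempty partitions into distinct parts, $\#\lambda$ is the number of parts, and $\operatorname{sm}\lambda$ is the smallest part. "Along the ray $\theta$" means $\tau=re^{i\theta}$ with $r\to0^+$, where $|\theta|<\pi/2$.

### Previous results

Ono, Schneider and Wagner [OSW1, OSW2] introduced these series for indicator functions, as an analogue of Alladi's density formula. Schneider [Sc] considered general $f$ and Stolz sectors. The best results I know of are the following, due to Marashdeh [M]. Put $S(x)=\sum_{n\le x}f(n)$ and $\ell(x)=x/\log x$.

* **Radial limits** [M, Theorem 3.2, the main theorem]. For bounded $f$, $A\to L$ along the ray $0$ if and only if
$$S(x+c\ell(x))-S(x)=(cL+o(1))\,\ell(x)\quad\text{for every }c>0.\tag{SI$_L$}$$
A logarithmically weighted version for sets is [M, Theorem 3.9].
* **Periodic sequences** [M, Theorem 3.12]. For $0\le y\le 2\pi$ put
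$$\kappa_\theta(y)=\Re\big(e^{-i\theta}(\mathrm{Li}_2(e^{iy})-\tfrac{\pi^2}6)\big)=\mathrm{Cl}_2(y)\sin\theta-\tfrac14y(2\pi-y)\cos\theta .$$
Let $f(n)=\sum_{j=0}^{m-1}a_je^{2\pi ijn/m}$. Then $A\to a_0$ along the ray $\theta$ if
$$\kappa_\theta(2\pi j/m)<0\quad\text{whenever } j\ne0\text{ and }a_j\neq0.\tag{P$_\theta$}$$
Otherwise $A$ is unbounded on that ray.
* **Random sets** [M, Theorem 3.14]. For a certain random set, $A$ is almost surely unbounded on any prescribed countable family of non-radial rays.

Problem 1 of [M] asks for a characterization of non-radial convergence. It also asks whether such convergence can hold for a $\{0,1\}$-valued $f$ that is not eventually periodic.

### New results

Let $F(z)=\sum_{n\ge1}f(n)z^n$. For $c\ge0$ define the domain
$$D_\theta(c)=\{|z|<1\}\cup\Big\{|z|\ge1:\ \Re\big(e^{-i\theta}(\mathrm{Li}_2(1/z)-\tfrac{\pi^2}6)\big)>c\Big\}.$$

**Theorem 1 (sectors).** Let $f:\mathbb N\to\mathbb C$ have polynomial growth, let $L\in\mathbb C$, and let $-\pi/2\le\alpha<\beta\le\pi/2$. The following are equivalent.

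(i) $A\to L$ along every ray $\theta\in(\alpha,\beta)$.

(ii) $F$ continues analytically to $\bigcup_{\alpha<\theta<\beta}D_\theta(0)$, and $(1-z)F(z)\to L$ as $z\to1$, uniformly in closed subsectors of $\alpha-\frac\pi2<\arg(1-z)<\beta+\frac\pi2$.

No Tauberian condition is needed. In particular, $A$ has nontangential limit $L$ if and only if $F$ continues to $\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$ and $(1-z)F(z)\to L$ in every sector $|\arg(1-z)|\le\pi-\varepsilon$.

**Theorem 2 (growth on one ray).** Let $f$ have polynomial growth and let $\theta\ne0$. Then
$$\limsup_{r\to0^+}\,r\log^+|A(re^{i\theta})|=\min\{c\ge0:\ F\text{ continues analytically to }D_\theta(c)\}.$$

Put $h(\theta)=\max_y\kappa_\theta(y)$. Since $\mathrm{Cl}_2$ is odd and $\mathrm{Cl}_2(y)\sim y\log(1/y)$ as $y\to0^+$, we have $h(\theta)>0$ for $\theta\ne0$.

**Theorem 3 (rigidity).** Let $f$ take finitely many values.

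(a) If $f$ is not eventually periodic, then $\limsup_{r\to0^+}r\log|A(re^{i\theta})|=h(\theta)>0$ for every $\theta\ne0$.

(b) $A$ converges along a given ray $\theta\ne0$ if and only if $f$ eventually agrees with a periodic sequence satisfying (P$_\theta$).

(c) The series of a set converges along every ray if and only if the set differs in finitely many elements from $\emptyset$, $\mathbb N$, the even numbers or the odd numbers.

So the question in Problem 1 of [M] has a negative answer. Part (a) applies, for example, to the primes, the squarefree numbers and the Möbius function, although all three series converge radially.

For the radial direction we use a one-sided condition on real $f$.

**(T)** For every $\varepsilon>0$ there is $c>0$ such that $S(y)-S(x)\ge-\varepsilon\ell(x)$ for all large $x$ and all $y\in[x,x+c\ell(x)]$.

**Theorem 4 (radius and cusp).** Let $f$ be real with $\limsup|f(n)|^{1/n}\le1$.

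(a) (SI$_L$) holds if and only if $A\to L$ along the ray $0$ and (T) holds.

(b) If (SI$_L$) holds and $0\le b<\pi/2$, then $A(\tau)\to L$ as $\tau\to0$ in the cusp $|\arg\tau|\le b/\log(1/|\tau|)$.

(c) For $b=\pi/2$, there is a real null sequence $f$ for which $A$ is unbounded as $\tau\to 0$ in the cusp.

Every sequence bounded below satisfies (T). Hence (a), applied to real and imaginary parts, contains the main theorem of [M]. Condition (T) cannot be dropped: $f(n)=(-1)^nn$ fails (SI$_0$), yet $A\to0$ by Theorem 1. At the end of Section 6 we also settle Problem 2 of [M], on an optimal constant.

For bounded $f$, Theorem 1 decides convergence on every non-radial ray except at most two critical ones (Section 5). I decide those two rays only when $f$ takes finitely many values. Limits at other roots of unity are not treated.

**Methods.** Theorem 2 is modelled on Pólya's indicator theorem [P]; see [B] for a recent survey. Our transform is only asymptotically a Laplace transform, and we remove the discrepancy by solving a Volterra equation along two segments. Theorem 4(a) follows the pattern of the Beurling-type Tauberian theorems of Bingham and Goldie [BG], with the Gumbel kernel used in [M].

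The letter $C$ denotes constants that may change from line to line.

## 2. The kernel

In Sections 2–5, $f$ has polynomial growth. Put $s=1/\tau$ and $G(u)=F(e^{-u})$. For some $N$,
$$|G(u)|\ll\min(1,\Re u)^{-N}\qquad(\Re u>0).\tag{1}$$
Euler's identity gives
$$R(u,s):=\frac{(q;q)_\infty}{(e^uq;q)_\infty}=\sum_{n\ge0}\omega_ne^{nu}\qquad(\Re u<\Re\tau).$$
Hence, with $\sigma=\frac12\Re\tau$,
$$A(\tau)=\frac1{2\pi i}\int_{\sigma-i\pi}^{\sigma+i\pi}G(u)R(u,s)\,du.\tag{2}$$

For $|\Im u|\le\pi$ and $u\notin(0,\infty)$, put $W(u)=\mathrm{Li}_2(e^u)-\pi^2/6$. All branches are principal. Then $W'(u)=-\log(1-e^u)$, and
$$W(u)=u\,(1-\log(-u))+O(|u|^2)\qquad(u\to0).\tag{3}$$
On the strip $\Sigma=\{0<\Im u<\pi\}$ we have $\Im W'>0$. Integrating along segments shows that $W$ is injective on $\Sigma$. Integrating horizontally from $-\infty$ shows that $\Im W>0$ there.

Consider the curve $W(iy)=-\frac14y(2\pi-y)+i\,\mathrm{Cl}_2(y)$ for $0<y\le\pi$. Its real part is monotone, and its curvature has the sign of
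$$\tfrac14(\pi-y)\cot\tfrac y2+\tfrac12\log(2\sin\tfrac y2).$$
This expression has derivative $-\frac18(\pi-y)\csc^2\frac y2$ and is positive at $\pi$, so it is positive throughout. The curve and its mirror image therefore bound a strictly convex compact set
$$\Omega\subset\{\Re w<0\}\cup\{0\}.$$
By the argument principle, $\mathrm{Li}_2-\pi^2/6$ maps the closed unit disc homeomorphically onto $\Omega$. (The convexity is a case of a theorem of Lewis [L].) For $u\in\Sigma$, we have $W(u)\in\Omega$ if and only if $\Re u\le0$.

Fix a small $\delta>0$. Call $u\ne0$ *admissible* if $|\Im u|\le\pi$ and either $|\arg(-u)|\le\frac\pi2+\frac\delta2$, or $|u|\le\delta$ and $\Re(us)\le0$.

**Lemma 5.** The following hold uniformly for large $s$ with $|\arg s|\le\frac\pi2-\delta$.

(a) $R$ has no pole at an admissible point. For admissible $u$ in a bounded set,
$$R(u,s)=\sqrt{2\pi s}\,(1-e^u)^{1/2}e^{sW(u)}\big(1+E(u,s)\big),\qquad |E(u,s)|\ll|us|^{-1/2}.$$

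(b) As $s\to\infty$, $s^{-z}R(z/s,s)\to\Gamma(1-z)$ locally uniformly on $\mathbb C\setminus\{1,2,\dots\}$.

(c) If $0\le\Re u\le\sigma$ and $|\Im u|\le\pi$, then $|R(u,s)|\ll|s|^C\,|e^{sW(i\Im u)}|$.

*Proof.* Let $u$ be admissible. Each $u-2\pi ik$, $k\in\mathbb Z$, makes an angle at least $\delta/2$ with the cone spanned by $1$ and $\tau$. So the half-line $u-x\tau$, $x\ge0$, avoids the cuts of $\log(1-e^v)$, and
$$\operatorname{dist}(u-x\tau,2\pi i\mathbb Z)\gg|u|+x|\tau|.$$
The second derivative of $\log(1-e^v)$ is $O(\operatorname{dist}(v,2\pi i\mathbb Z)^{-2})$. The trapezoidal rule therefore gives
$$\sum_{k\ge1}\log(1-e^{u-k\tau})=-s\,\mathrm{Li}_2(e^u)-\tfrac12\log(1-e^u)+O(1/|us|).$$
The transformation law of the eta function gives $(q;q)_\infty=\sqrt{2\pi s}\,e^{-\pi^2s/6}(1+O(|\tau|))$. Thus
$$1+E(u,s)=\exp\big(O(1/|us|)\big),\tag{4}$$
which proves (a) when $|us|\ge1$.

Part (b) is the classical limit of the $q$-gamma function. To prove it in our range, write
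$$R(z\tau,s)=R((z-n)\tau,s)\Big/\prod_{k=1}^n(1-q^{k-z}).$$
For $z$ in a compact set and large fixed $n$, (3) and (4) give
$$s^{-z}R(z\tau,s)=\frac{\sqrt{2\pi}\,(n-z)^{n-z+1/2}e^{z-n}}{(1-z)\cdots(n-z)}\,e^{O(1/n)+o(1)}.$$
Now let $n\to\infty$ and use Stirling's formula.

For bounded $z=us$, (3) gives $sW(u)=z\log s+O(1)$. So (b) yields (a) when $|us|\le1$.

For (c), suppose first that $|\Im u|\ge C|\tau|$ with $C$ large. Then $u$ is admissible and $|W(u)-W(i\Im u)|\ll|\tau|\log|s|$, so (a) applies. Otherwise $us$ is bounded and stays away from $1,2,\dots$, so (b) applies. ∎

By (1), (2) and Lemma 5(c), uniformly in closed subsectors of $\Re s>0$,
$$|A(\tau)|\ll|s|^Ce^{h(\arg\tau)|s|}.\tag{5}$$

## 3. One ray

Since $A_{\bar f}(\bar\tau)=\overline{A_f(\tau)}$, it suffices to treat $\theta>0$. Fix $\delta>0$ with $\theta+5\delta<\pi/2$, and put
$$\lambda(w)=\Re(e^{-i\theta}w),\qquad U=\{u\in\Sigma:\arg u>\tfrac\pi2-\tfrac\delta2\},$$
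$$V_c=W(U)\setminus(\Omega\cap\{\lambda\le c\})\qquad(c\ge0).$$
All points of $U$ are admissible, and we use only a bounded part of $U$.

The convex cap $\Omega\cap\{\lambda>c\}$ lies in the upper half-plane. If it is nonempty, it is attached along one arc to $W(U)\setminus\Omega$, which is the image of a triangle. Hence $V_c$ is simply connected. Moreover, $F$ continues to $D_\theta(c)$ exactly when $G\circ W^{-1}$ continues to $V_c$.

### 3.1. A Volterra equation

Assume that $F$ continues to $D_\theta(c)$. Let $\gamma$ be a path in $V_c$ from $W(u_1)$ to $W(u_2)$, where $u_j\in U$, $\Re u_j>0$ and $\Im u_1<\Im u_2$. Put $d=\min(1,\Re u_1,\Re u_2)$. Let $b(\gamma)$ be the maximum of $\lambda\circ W$ on the four segments
$$[-i\pi,i\Im u_1],\quad[i\Im u_1,u_1],\quad[u_2,i\Im u_2],\quad[i\Im u_2,i\pi].$$
Then along the ray $\theta$, uniformly in $\gamma$,
$$A(\tau)=\frac1{2\pi i}\int_{W^{-1}\gamma}G(u)R(u,s)\,du+O\big(d^{-N}|s|^Ce^{b(\gamma)|s|}\big).\tag{6}$$
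To see this, replace the part of the line in (2) between heights $\Im u_1$ and $\Im u_2$ by $W^{-1}\gamma$ and two horizontal segments. Every point swept lies in $U$ or has $\Re u\le\sigma$, so no pole of $R$ is crossed. The pieces other than $W^{-1}\gamma$ are bounded by (1) and Lemma 5(a), (c).

Fix a large $s_0$ with $\arg s_0=-\theta$. Writing $u=W^{-1}(v)$, define
$$H(v)=\frac{e^{s_0v}\,G(u)\,(1-e^u)^{1/2}}{W'(u)},\qquad K(v,w)=\int_0^{\infty e^{i\psi}}E(u,s_0+\xi)\,e^{-\xi(w-v)}\,d\xi,$$
where $|\psi|\le\frac\pi2-\delta$ and $\Re(e^{i\psi}(w-v))>0$.

The function $H$ is holomorphic on $V_c$. The kernel $K$ does not depend on $f$. By rotation of the path, it is holomorphic for $v\in W(U)$ and $|\arg(w-v)|<\pi-\delta$. Let $\mathcal C$ be the closed cone $|\arg\zeta|\le2\delta$, including $0$. Since $|s_0+\xi|\gg|\xi|$, Lemma 5(a) gives
$$|K(v,w)|\ll|u|^{-1/2}|w-v|^{-1/2}\qquad(v\notin w+\mathcal C).\tag{7}$$

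With $s=s_0+\xi$, the main term of (6) is $\sqrt{2\pi s}\,P(\xi)$, where
$$P(\xi)=\frac1{2\pi i}\int_\gamma H(v)\big(1+E(u,s_0+\xi)\big)e^{\xi v}\,dv.$$
Suppose that $|A|\ll e^{a|s|}$ along the ray $\theta$, where $a\ge0$, and put $a^*=\max(a,b(\gamma))$. By (6), the function
$$B(w)=\int_0^{\infty e^{-i\theta}}P(\xi)e^{-\xi w}\,d\xi$$
is holomorphic for $\lambda(w)>a^*$, and
$$|B(w)|\ll d^{-N}\big(1+(\lambda(w)-a^*)^{-C}\big).\tag{8}$$

**Lemma 6.** Let $\gamma=\gamma_-+[w_-,w_+]+\gamma_+$, and let $w$ lie to the left of the directed segment $[w_-,w_+]$. Assume that:

* the closed triangle with vertices $w,w_\pm$ lies in $V_c$;
* $2\delta<\pm\arg(w_\pm-w)<\pi$;
* $w+\mathcal C$ misses $\gamma_\pm$, and $\lambda(w)>a^*$.

Then $H(w)+\mathcal VH(w)=Q(w)$, where
$$\mathcal VH(w)=\frac1{2\pi i}\Big(\int_{w_-}^w+\int_w^{w_+}\Big)H(v)K(v,w)\,dv,$$
$$Q(w)=B(w)-\frac1{2\pi i}\int_\gamma\frac{H(v)}{w-v}\,dv-\frac1{2\pi i}\int_{\gamma_-+\gamma_+}H(v)K(v,w)\,dv.$$

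*Proof.* For small $\varepsilon>0$, replace $[w_-,w_+]$ by the broken line through $w-\varepsilon$. This does not change $P$, and the new path $\gamma'$ misses $w+\mathcal C$. When $\lambda(w')$ is large, Fubini's theorem gives
$$B(w')=\frac1{2\pi i}\int_{\gamma'}H(v)\Big(\frac1{w'-v}+K(v,w')\Big)dv.$$
Both sides are holomorphic near the half-line $w+[0,\infty)$, so the identity holds at $w'=w$.

The cycle $\gamma'-\gamma$ winds once clockwise about $w$. Hence
$$\frac1{2\pi i}\int_{\gamma'-\gamma}\frac{H(v)}{w-v}\,dv=H(w).$$
Finally let $\varepsilon\to0$ in the integral containing $K$. This is justified by (7). ∎

### 3.2. Proof of Theorem 2

Let $\varrho$ be the left side of the theorem and $c^*\in[0,h(\theta)]$ the right side. The minimum exists because the domains are nested and $D_\theta(c)=\bigcup_{c'>c}D_\theta(c')$.

*Proof that $\varrho\le c^*$.* If $c^*=h(\theta)$, use (5). Otherwise take $c'\in(c^*,h(\theta))$, and let $\gamma$ be the chord $\Omega\cap\{\lambda=c'\}$, slightly prolonged at both ends. Then $b(\gamma)$ is as close to $c'$ as we wish. So (6) and Lemma 5(a) give $\varrho\le c'$.

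*Proof that $\varrho\ge c^*$.* Suppose that $\varrho<a<c^*$. We shall continue $H$ across $I=\Omega\cap\{\lambda=c^*\}$, which is a segment or a point in $W(U)$.

Prolong $I$ on both sides, along the line $\lambda=c^*$, to a closed segment $I'\subset W(U)$. For small $\eta>0$, the rectangle $\Pi=I'+e^{i\theta}[-\eta,\eta]$ lies in $W(U)$ and its short sides miss $\Omega$. One long side contains the chord $\Omega\cap\{\lambda=c^*-\eta\}$. Let $\gamma$ be $\partial\Pi$ with a slight prolongation of this chord removed. Then $\gamma\subset V_{c^*}$ and $b(\gamma)<c^*$, so $a^*<c^*$.

Given $w_0\in I$, choose $0<\eta'<\eta$ with $\lambda(w_0-\eta')>a^*$. Let $\Delta$ be the open triangle with apex $w_0-\eta'$, sides in the directions $e^{\pm3i\delta}$, and base $[w_-,w_+]$ on the line $\lambda=c^*+\eta$. It contains $w_0$ and has diameter $O(\eta)$, so it lies in $\Pi$ when $\eta$ is small.

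For $w\in\Delta$, the cone $w+\mathcal C$ meets $\partial\Pi$ only inside the base. Hence $Q$ is holomorphic on all of $\Delta$, and it is bounded where $\lambda\le c^*+\eta/2$. By Lemma 6,
$$(1+\mathcal V)H=Q\quad\text{on }\Delta\cap\{\lambda>c^*\}.$$
This identity and (7) show that $Q$ is also bounded on the rest of $\Delta$.

The parametrization $v=w+t(w_\pm-w)$ shows that $\mathcal V$ acts on the bounded holomorphic functions on $\Delta$. By (7) its norm is $O(\sqrt\eta)$, which is less than $1$ for small $\eta$. So
$$\widetilde H=\sum_{k\ge0}(-\mathcal V)^kQ$$
is holomorphic on $\Delta$. The operator $\mathcal V$ is also a contraction on each subtriangle with the same base and with apex in $\Delta\cap\{\lambda>c^*\}$, and $H$ is bounded there. Therefore $\widetilde H=H$ on $\Delta\cap\{\lambda>c^*\}$.

Thus $H$ extends to a small disc about each point of $I$. Small discs meet $V_{c^*}$ in connected sets, and any two that overlap do so partly in $\{\lambda>c^*\}$. So the extensions are compatible. By compactness, $H$, and hence $G\circ W^{-1}$, continues to $V_c$ for some $c<c^*$. This contradicts the definition of $c^*$. ∎

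### 3.3. Polynomial growth of the continuation

**Proposition 7.** Suppose that $A$ is bounded along a ray $\theta>0$, and let $0<\theta'<\theta$. Then $|G(u)|\le|u|^{-C}$ for all small $u$ with $0\le\arg u\le\frac\pi2+\theta'$.

*Proof.* By Theorem 2, we may use §3.1 with $a=c=0$. By (3) and Rouché's theorem, small $v$ with $\frac\pi2-\frac\delta3\le\arg v\le\pi-\delta$ lie in $W(U)$, and uniformly
$$W^{-1}(v)\sim v/\log(1/|v|).\tag{9}$$
So (1) gives, for small $v$,
$$|H(v)|\le|v|^{-C}\qquad\big(\tfrac\pi2-\tfrac\delta3\le\arg v\le\tfrac\pi2-\tfrac\delta6\big).\tag{10}$$
Since $\theta'<\theta$ is arbitrary, it suffices to prove $|H(p)|\le|p|^{-C}$ for small $p$ with $\frac\pi2-\frac\delta6\le\arg p\le\frac\pi2+\theta'$.

Let $Y$ be the ray $\arg v=\frac\pi2-\frac\delta3$. Let $\Delta_w$ be the closed triangle with apex $w$, sides in the directions $e^{\pm3i\delta}$, and base $[w_-,w_+]$ on $Y$. For $v\in\Delta_p$ we have $|v|\asymp|p|$ and $\lambda(v)\ge\lambda(p)\gg|p|$. In particular $\Delta_p\subset V_0$.

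Let $\gamma$ start at the point of $Y$ of modulus $\varepsilon|p|$ and follow $Y$ to a fixed small point. From there continue it, in the $u$-plane, horizontally to $\Re u=\varepsilon_0$ and then vertically to a point $u_2$ near $i\pi$. For small fixed $\varepsilon_0$, this last part is a fixed compact path in $\arg v>\frac\pi2-\delta$. It therefore misses $w+\mathcal C$ for all small $w$.

We have $\lambda\circ W\le0$ on $[-i\pi,0]$ and near $i\pi$, so $b(\gamma)\ll\varepsilon|p|$. Fix $\varepsilon$ so small that $b(\gamma)\le\lambda(p)/2$ and $\gamma$ contains the base of $\Delta_p$. Note that $d\gg|p|^2$.

If $w\in\Delta_p$ and $\arg w\ge\frac\pi2-\frac\delta6$, then Lemma 6 applies to $\Delta_w\subset\Delta_p$, and $\operatorname{dist}(w,\gamma)\gg|p|$. By (7)–(10), $|Q(w)|\le|p|^{-C}$.

Put $\rho=|p|/\log(1/|p|)$. Let $w$ maximize $|H(v)|e^{\Lambda\Re v/\rho}$ over $\Delta_p$, where $\Lambda$ is a large constant. If $\arg w\ge\frac\pi2-\frac\delta6$, then (7) and (9) give
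$$|\mathcal VH(w)|\ll|H(w)|\int_0^\infty(\rho\xi)^{-1/2}e^{-\Lambda\xi\cos(3\delta)/\rho}\,d\xi\ll\Lambda^{-1/2}|H(w)|.$$
So $|H(w)|\le2|Q(w)|$ when $\Lambda$ is large enough. If instead $\arg w<\frac\pi2-\frac\delta6$, then (10) applies. In both cases $|H(w)|\le|p|^{-C}$. Hence
$$|H(p)|\le|H(w)|\,e^{\Lambda|w-p|/\rho}\le|p|^{-C}e^{O(\log(1/|p|))}.\qquad∎$$

## 4. Proof of Theorem 1

For $f=1$ we have $A=1-(q;q)_\infty$ and $F=z/(1-z)$. Subtracting a constant from $f$, we may therefore take $L=0$.

The sets $D_\theta(0)\setminus\{|z|<1\}$ are nested for $\theta$ of one sign and disjoint for opposite signs. So continuation to each $D_\theta(0)$ gives continuation to their union. By (3), $G$ is then defined at the small points of each closed subsector of
$$\alpha-\tfrac\pi2<\arg u<\beta+\tfrac\pi2 .$$
The limit in (ii) says that $uG(u)\to0$ in these subsectors.

Under either (i) or (ii), the continuation exists and $G$ is polynomially bounded near $0$ in each such subsector. Under (i), this follows from Theorem 2, Proposition 7, their complex conjugates, and (1).

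### 4.1. Localization

Take a small $\eta>0$ and put
$$J_k=[\alpha+k\eta,\beta-k\eta],\qquad\varphi_-=\alpha+\eta-\tfrac\pi2,\qquad\varphi_+=\beta-\eta+\tfrac\pi2.$$
We may assume $\varphi_\pm\ne\pm\pi/2$. We use Lemma 5 with $\delta=\eta$. Fix a small $r_0$, and enlarge $N$ so that $|G(u)|\ll|u|^{-N}$ for $|u|\le r_0$ and $\varphi_-\le\arg u\le\varphi_+$.

Let $\mathcal H$ be the Hankel contour that runs radially inwards from $u_-=r_0e^{i\varphi_-}$, counterclockwise along a circle of radius less than $\sigma$, and radially outwards to $u_+=r_0e^{i\varphi_+}$. We claim that there is $M_0$ such that, uniformly for $\arg\tau\in J_2$ and $M\ge M_0$,
$$A(\tau)=\frac1{2\pi i}\int_{\mathcal H\cap\{|u|\le M/|s|\}}G(u)R(u,s)\,du+O(1/|s|).\tag{11}$$

To prove this, join $u_+$ to $\varepsilon+i\pi$ as follows.

* If $\varphi_+>\pi/2$, follow the preimage of the ray $\arg w=\arg W(u_+)$ outwards to the imaginary axis. Cross horizontally to $\Re u=\varepsilon$, then go up.
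* If $\varphi_+<\pi/2$, follow the circle $|u|=r_0$ counterclockwise to $\Re u=\varepsilon$, then go up.

By convexity, $\arg W(iy)$ increases from $\pi/2$ to $\pi$ on $(0,\pi]$. Choose $r_0$ and then $\varepsilon$ small. Then the path is admissible, lies in the domain of $G$, and satisfies $\varphi_+-\eta/2\le\arg W\le\pi$. On it, $\Re(sW)\le-c_1|s|$ for some $c_1>0$. Join $\varepsilon-i\pi$ to $u_-$ in the same way.

Using periodicity, deform (2) to the resulting contour. Every point swept is admissible or has $\Re u\le\sigma$, so no pole is crossed. The two joining paths contribute exponentially little.

On the rays of $\mathcal H$, Lemma 5(a) and (3) give $|R|\ll|s|\exp(-c_2|us|\log(1/|u|))$ with $c_2>0$. The function $r\log(1/r)$ is increasing for small $r$. So the part $|u|\ge M_0/|s|$ contributes at most
$$O\big(|s|^{N+1}(|s|/M_0)^{-c_2M_0}\big)$$
in absolute value. This proves (11) for large $M_0$.

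From now on, fix $M=2M_0$, put $x=s\log s$, and give the circle in $\mathcal H$ the radius $1/|x|$. Note that $\arg x=\arg s+O(1/\log|s|)$. On the contour in (11), $z=us$ satisfies $|z|\le M$ and $\Re z\le\frac14$.

### 4.2. (ii) implies (i)

On that contour, Lemma 5(b) gives $|R(u,s)|\ll|e^{ux}|$, while $|G(u)|=o(1/|u|)$. Since $\int_{\mathcal H}|e^{ux}|\,|du|/|u|=O(1)$, (11) gives $A\to0$ for $\arg\tau\in J_2$. As $\eta$ is arbitrary, (i) follows.

### 4.3. (i) implies (ii)

By (5), $A(1/s)$ has exponential type in closed subsectors of $\Re s>0$. The theorems of Phragmén–Lindelöf and Montel show that $A\to0$ uniformly for $\arg\tau\in J_2$. Define the entire function
$$\phi(x)=\frac1{2\pi i}\int_{\mathcal H}G(u)e^{ux}\,du,$$
which does not depend on the radius of the circle. Then $|\phi(x)|\ll|x|^N$ for large $x$ with $-\arg x\in J_2$. We shall show that
$$\phi(x)\to0\quad\text{as }x\to\infty,\text{ uniformly for }-\arg x\in J_5.\tag{12}$$

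Choose a Lipschitz function $\nu:\mathbb R\to[0,N+1]$ with $\nu=0$ on $J_5$ and $\nu=N+1$ off $J_4$. For $0\le\varepsilon\le1$ put
$$p_\varepsilon(x)=|x|^{\nu(-\arg x)}(1+\varepsilon|x|)^N,\qquad\Theta_\varepsilon(X)=\sup_{|x|\ge X,\ -\arg x\in J_2}\frac{|\phi(x)|}{p_\varepsilon(x)}.$$
For $\varepsilon>0$ this supremum is finite. We claim that, uniformly in $0<\varepsilon\le1$,
$$\Theta_\varepsilon(X)\le\tfrac12\Theta_\varepsilon(X/2)+o(1)\qquad(X\to\infty).\tag{13}$$

Let $|x|\ge X$. If $-\arg x\in J_2\setminus J_4$, the quotient is $O(1/X)$. So let $-\arg x\in J_4$. Write $x=s\log s$, using the principal branch of Lambert's function. Define a measure $\mu$ on $\{|z|\le M,\ \Re z\le\frac14\}$ by
$$\mu(k)=\frac1{2\pi i}\int_{\mathcal H\cap\{|u|\le M/|s|\}}G(u)e^{ux}k(us)\,du.$$
Its total variation is $O(|x|^N)$. Put
$$\hat\mu(y)=\mu(e^{yz}),\qquad\mathcal M=\Theta_\varepsilon(X/2)\,p_\varepsilon(x)+1/|s|.$$
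All constants in the next three steps are independent of $x$, $X$ and $\varepsilon$.

*Step 1: bounds for $\hat\mu$.* Fix a small $\eta'>0$. Suppose that $|y|\le\eta'\log|s|$, or that $y\ge0$. Then $x'=x+sy=x(1+y/\log s)$ satisfies $|x'|\ge|x|/2$ and $-\arg x'\in J_3$. Estimating the omitted rays as in §4.1, with $M_0$ enlarged if necessary, gives
$$\hat\mu(y)=\phi(x')+O(1/|s|).$$
Also
$$p_\varepsilon(x')/p_\varepsilon(x)\le|x|^{C|\arg x'-\arg x|}(1+|y|)^{2N+1}.$$
Here $|\arg x'-\arg x|$ is $O(|y|/\log|x|)$ in the first case and $O(1/\log|x|)$ in the second. For $|y|>\eta'\log|s|$, the trivial bound $|\hat\mu(y)|\ll|x|^Ne^{M|y|}\ll|s|^{-1}e^{C|y|}$ is available. Hence, for some $C_0\ge M$,
$$|\hat\mu(y)|\ll\mathcal Me^{C_0|y|}\quad(y\in\mathbb C),\qquad|\hat\mu(y)|\ll\mathcal Me^{y/4}\quad(y\ge0).$$

*Step 2: bounds for $\mu$.* Let $Z=\{|z|\le C_0+1,\ \Re z\le\frac12\}$. For $\zeta\in\partial Z$,
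$$\int\frac{d\mu(z)}{\zeta-z}=\int_0^\infty\hat\mu(y)e^{-\zeta y}\,dy=O(\mathcal M).$$
Here we integrate along $y>0$ if $\Re\zeta=\frac12$, and along the ray $\zeta y>0$ otherwise. By Cauchy's formula there is $C_1$ such that, for every $k$ holomorphic near $Z$,
$$|\mu(k)|\le C_1\mathcal M\sup_Z|k|.\tag{14}$$

*Step 3: division by $\Gamma$.* The function $1/\Gamma(1-z)$ is entire, and polynomials are locally uniform limits of exponential sums. So there is a fixed finite sum with
$$\sup_Z\Big|1-\Gamma(1-z)\sum_jc_je^{y_jz}\Big|\le\frac1{4C_1}.$$
Put $s_j=s(1+y_j/\log s)$ and $k_j(z)=s^{-z}R(z/s,s_j)$. Since $(s_j/s)\log s_j=\log s+y_j+o(1)$, Lemma 5(b) gives
$$k_j(z)\to\Gamma(1-z)e^{y_jz}\quad\text{uniformly on }Z.$$
By (11), $\mu(k_j)=A(1/s_j)+O(1/|s|)=o(1)$. Applying (14) to $1-\sum c_jk_j$, we obtain
$$|\phi(x)|\le|\mu(1)|+o(1)\le\tfrac12\mathcal M+o(1).$$
Dividing by $p_\varepsilon(x)\ge1$ proves (13).

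Now $\Theta_\varepsilon(X/2)\le\Theta_\varepsilon(X)+\max_{|x|\le X}|\phi(x)|$. So for large $X$, (13) bounds $\Theta_\varepsilon(X)$ independently of $\varepsilon$. Letting $\varepsilon\downarrow0$, we find that $\Theta_0$ is finite and satisfies (13). It is nonincreasing, so it tends to $0$. This proves (12).

Finally, let $u$ be small with $\arg u\in J_6+[-\frac\pi2,\frac\pi2]$. Choose $\theta\in J_5$ with $|\arg u-\theta|\le\frac\pi2-\eta$, and give the circle in $\mathcal H$ a radius less than $|u|\sin\eta$. Fubini's theorem and Cauchy's formula give
$$\int_0^{\infty e^{-i\theta}}\phi(x)e^{-ux}\,dx=\frac1{2\pi i}\int_{\mathcal H}\frac{G(v)}{u-v}\,dv=G(u)+O(1),$$
where we closed $\mathcal H$ by an arc of $|v|=r_0$. By (12), the left side is $o(1/|u|)$. As $\eta$ is arbitrary, (ii) follows. ∎

## 5. Single rays and rigidity

Let $f$ be bounded. For real $\tau$ the weights $\omega_n$ are positive with sum at most $1$, so $A$ is bounded on the ray $0$. Suppose that $A\to L$ along a ray $\theta>0$. By (5) and Phragmén–Lindelöf, $A$ is bounded between the two rays. By Montel's theorem, it tends to $L$ along every ray in $(0,\theta]$.

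Let $\theta_+$ be the supremum of those $\beta$ for which Theorem 1(ii) holds with $\alpha=0$ and some $L$. Put $\theta_+=0$ if there is no such $\beta$. It follows that **$A$ converges along the rays $0<\theta<\theta_+$ and diverges along the rays $\theta>\theta_+$.** Negative directions are treated in the same way.

*Proof of Theorem 3.* Szegő's theorem [Sz] states that a power series whose coefficients take finitely many values, and are not eventually periodic, has the unit circle as natural boundary. For $c<h(\theta)$ the domain $D_\theta(c)$ contains an arc of that circle, while $D_\theta(h(\theta))$ is the open disc. So Theorem 2 gives (a).

For fixed $n$, $\omega_n=q^n(q;q)_\infty/(q;q)_n\to0$ along every ray. Changing finitely many values of $f$ therefore does not affect convergence. So (b) follows from (a) and [M, Theorem 3.12], quoted in Section 1.

If $0<y<2\pi$ and $y\ne\pi$, then $\mathrm{Cl}_2(y)\ne0$, so $\kappa_\theta(y)>0$ for some $\theta$ near $\pm\pi/2$. On the other hand, $\kappa_\theta(\pi)<0$ for all $\theta$. Thus (P$_\theta$) holds for all $\theta$ exactly when the sequence has period $1$ or $2$. This gives (c). ∎

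## 6. Proof of Theorem 4

Condition (T) is unaffected by adding a constant to $f$, so we take $L=0$. Put
$$t=\Re\tau,\quad x_t=t^{-1}\log(1/t),\quad v_n=t(n-x_t),\quad\vartheta=x_t\Im\tau,\quad g(v)=e^{-v-e^{-v}}.$$
Then $\ell(x_t)\sim1/t$ and $|q^n|=te^{-v_n}$. In the cusp, $|\vartheta|\le b+o(1)$.

### 6.1. The kernel in the cusp

The function $1/(e^z-1)-1/z$ is bounded for $|\arg z|\le\pi/4$. Hence, for $n\ge1$,
$$\log(q^{n+1};q)_\infty=-\sum_{k\ge1}\frac{q^{kn}}{k(e^{k\tau}-1)}=-\frac{\mathrm{Li}_2(q^n)}\tau+O\big(|q^n|\log(1/t)\big).$$
Also $\omega_n-\omega_{n-1}=\omega_n(q^n+q-1)/q$. So for $b\le\pi/2$, uniformly for bounded $v_n$,
$$\omega_n=t\big(g(v_n+i\vartheta)+o(1)\big),\qquad\omega_n-\omega_{n-1}=t^2\big(g'(v_n+i\vartheta)+o(1)\big).\tag{15}$$

Now let $b<\pi/2$. For $v_n\le0$ we have $\Re(\mathrm{Li}_2(q^n)/\tau)\gg e^{-v_n}$. When $|q^n|$ is below a small constant, this follows from $|\arg q^n|\le|\vartheta|$ and $\mathrm{Li}_2(z)=z+O(|z|^2)$. Otherwise $\arg q^n=o(1)$, and it follows from the uniform continuity of $\mathrm{Li}_2$ on the closed disc. For $v_n\ge0$ we have $|\omega_n|\ll te^{-v_n}$. Consequently
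$$|\omega_n-\omega_{n-1}|\ll t^2e^{-|v_n|}\qquad(n\ge1).\tag{16}$$

Put $S_t(v)=t\big(S(x_t+v/t)-S(x_t)\big)$, and consider the condition
$$|S(y)-S(x)|\ll\ell(x)\qquad(3\le x\le y\le x+\ell(x)).\tag{O}$$
Chaining intervals shows that (O) implies $|S_t(v)|\ll1+|v|$. Summation by parts then gives
$$A(\tau)=S(x_t)\,\omega_0-\sum_{n\ge1}\big(S(n-1)-S(x_t)\big)(\omega_n-\omega_{n-1}).$$
Here $\omega_0=(q;q)_\infty$ is exponentially small. So under (O), (15) and (16) yield
$$A(\tau)=-\int_{\mathbb R}S_t(v)\,g'(v+i\vartheta)\,dv+o(1).\tag{17}$$
In particular, (O) implies that $A$ is bounded as $\tau\to0$ in the cusp.

### 6.2. Consequences of (SI$_0$)

We use the standard proof of the uniform convergence theorem [BGT, §1.2]. Fix $\varepsilon>0$. By dominated convergence, the set of $z\in[x,x+3\ell(x)]$ with $|S(z)-S(x)|>\varepsilon\ell(x)$ has measure $o(\ell(x))$.

Let $x$ be large and $y\in[x,x+\ell(x)]$. Some $z\in[y,x+3\ell(x)]$ avoids the exceptional sets of both $x$ and $y$. So $|S(y)-S(x)|\le3\varepsilon\ell(x)$.

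Thus (T) and (O) hold, and $S_t\to0$ locally uniformly. By (17), $A\to0$ in the cusp. This proves (b) and one direction of (a).

### 6.3. The converse

Assume (T) and $A(t)\to0$. We first prove (O). Chaining (T) with $\varepsilon=1$ gives a constant $C$ such that
$$S(y)-S(x)\ge-C(y-x)-C\ell(y)\qquad(0\le x\le y,\ y\ge3).$$
Put $S^*(n)=\max_{0\le k\le n}(S(k)+Ck)$ and $f^*(n)=S^*(n)-S^*(n-1)\ge0$. Then
$$0\le S^*(n)-S(n)-Cn\le C\ell(n)\qquad(n\ge3).$$
So $f^*-f$ satisfies (O), and therefore $A_{f^*}(t)=O(1)$. The weights are positive, and $\omega_n\gg t$ for $|v_n|\le2$ by (15). Hence $f^*$ satisfies (O), and so does $f$.

Any sequence $t\to0$ now has a subsequence along which $S_t(v)/(1+|v|)$ converges weak-$*$ in $L^\infty$. Call the limit $S_\infty(v)/(1+|v|)$. For $y\in\mathbb R$, define $t'$ by $x_{t'}=x_t+y/t$. Then $t'/t\to1$, and
$$S_{t'}(v)=\frac{t'}t\Big(S_t\big(y+vt/t'\big)-S_t(y)\Big).$$
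Since $\int g'=0$, (17) at $t'$ gives
$$\int S_\infty(v)\,g'(v-y)\,dv=0\qquad\text{for every }y.$$
The Schwartz function $g'$ has Fourier transform $i\xi\,\Gamma(1+i\xi)$, whose only real zero is a simple zero at $0$. So the Fourier transform of $S_\infty$ is annihilated by $\xi$, and $S_\infty$ is constant.

By (T), for each $\varepsilon>0$ there is $c>0$ such that, for $v$ in any compact set and small $t$,
$$\frac1c\int_{v-c}^vS_t-\varepsilon\le S_t(v)\le\frac1c\int_v^{v+c}S_t+\varepsilon.$$
So $S_t\to S_\infty$ locally uniformly along the subsequence. Since $S_t(0)=0$, the constant is $0$. Hence $S_t\to0$ locally uniformly as $t\to0$, which gives (SI$_0$).

### 6.4. Sharpness of the cusp

On the curve $\arg\tau=\frac\pi2/\log(1/|\tau|)$ we have $\vartheta\to\pi/2$. The function $|g(v+i\pi/2)|=e^{-v}$ is not integrable on $\mathbb R$, so (15) gives $\sum_n|\omega_n|\to\infty$. The Banach–Steinhaus theorem on the space of real null sequences proves (c). ∎

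### The optimal constant

For bounded $f$ and $d\in\mathbb C$, [M, Theorem 3.3] states that
$$\limsup_{t\to0}|A(t)-d|\le\frac2e\,\limsup_{x\to\infty}\frac{|S(x)-dx|}{\ell(x)}.$$
Problem 2 of [M] asks for the best constant, and gives a lower bound of about $0.523$.

**Corollary 8.** The best constant is $2/e$.

*Proof.* Since $\int|g'|=2/e$, there is a compactly supported Lipschitz function $\chi$ with $|\chi|\le1$ and $-\int\chi g'>2/e-\varepsilon$. Take a rapidly decreasing sequence of small numbers $t_k$, and define $f$ by
$$S(n)=\sum_kt_k^{-1}\chi\big(t_k(n-x_{t_k})\big).$$
The summands have disjoint supports, so $f$ is bounded and $\limsup|S(x)|/\ell(x)\le1$. Also $S_{t_k}\to\chi-\chi(0)$ locally uniformly. By (17), $A(t_k)\to-\int\chi g'>2/e-\varepsilon$. ∎
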